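# A short proof of the Neal–Russo complementation theorem for preduals of JBW\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neal and Russo proved that an isometric copy of the predual of a JBW\*-triple $B$, inside the predual of another JBW\*-triple, is contractively complemented whenever $B$ has no summand $L^\infty(\Omega,H)$ with $\dim H\ge2$. We give a short proof of the full form of their theorem. A Schwarz inequality shows that the adjoint of the embedding is injective on a linear span of support tripotents, and the projection follows by duality. The argument also gives an exact criterion for contractive complementation when $B$ is arbitrary.

## 1. Introduction

A *Hilbertian summand* of a JBW\*-triple is a nonzero $\ell^\infty$-summand isometric to $L^\infty(\Omega,H)$, where $H$ is a Hilbert space of dimension at least two.

**Theorem 1** (Neal–Russo [NR, Theorem 1]). *Let $A$ and $B$ be JBW\*-triples, and let $\psi:B_*\to A_*$ be a linear isometry with range $X$.*

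*(a) If $B$ has no Hilbertian summand, then $X$ is the range of a contractive projection on $A_*$.*

*(b) In general there is a contractive projection $P$ on $A_*$ such that $X=P(A_*)\oplus^{\ell^1}Z$ and $P(Z)=0$. Here $Z$ is isometric to an $\ell^1$-sum of spaces $L^1(\Omega,H)$ with $\dim H\ge2$, and $P(A_*)$ is isometric to the predual of a JBW\*-triple with no Hilbertian summand.*

As Neal and Russo observe, the span of two independent Gaussian variables in $L^1$ shows that the restriction in (a) is necessary.

**Previous work.** The corresponding result is due to Douglas [D] for $L^1$-spaces, to Arazy and Friedman [AF] for trace classes, and to Kirchberg [Ki] for preduals of von Neumann algebras. Ng and Ozawa [NO] proved a completely isometric version for ternary rings of operators.

The only proof of Theorem 1 that I know of is the original one, which uses more than thirty lemmas. It applies Kirchberg's multiplicative domain argument to lift each Peirce 2-space of $B$ to $A$, and shows that these lifts are independent of choices. It then analyses collinear tripotents to control the Peirce 1-spaces. Finally it checks, case by case, that the lifts glue to a triple homomorphism.

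**What is new.** The proof below consists of three lemmas and two propositions. It constructs no local lifts and does not need any map to be multiplicative. It rests on two observations about $T=\psi^*$.

1. Call a tripotent $u\in B$ *good* if no nonzero element of $B_1(u)$ is orthogonal to all of $B_0(u)$. At a good support tripotent, preservation of orthogonality forces $T$ to respect the Peirce decomposition. In the absence of Hilbertian summands, there are enough good tripotents.
2. Wherever $T$ respects the Peirce decomposition, it satisfies a Schwarz inequality on the whole of $A$. The equality cases form a linear subspace. This replaces the gluing.

A by-product is the criterion in Corollary 7, which holds for every $B$.

No result of [NR] is used. The proof of Theorem 1 relies only on the facts in Section 2, each of which concerns a single JBW\*-triple. The only representation theorem among them is (F7). As in [NR], it serves to recognise the excluded summands.

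**Credit for ideas.** The use of equality in a Schwarz inequality comes from Kirchberg's argument. Spans of support tripotents are a standard tool in the study of contractive projections; see [EHR]. Hilbertian forms obtained from second derivatives are used by Arhancet [Ar] to study a given contractive projection, which is related in spirit to Lemma 3. Parts of Lemma 2 have counterparts in [NR, §§3, 5], and the way Proposition 6 arrives at an abelian tripotent follows [NR, Proposition 4.12].

## 2. Standard facts

General references are [C], [FR1] and [H1]. Let $E$ be a JBW\*-triple. Its predual is unique and its triple product is separately weak\* continuous [BT]. Write
$$D(x,y)z=\{x,y,z\},\qquad D(x)=D(x,x),\qquad Q(x)y=\{x,y,x\}.$$
The Jordan identity is
$$D(a,b)\{x,y,z\}=\{D(a,b)x,y,z\}-\{x,D(b,a)y,z\}+\{x,y,D(a,b)z\}.\tag{1}$$
An operator $M$ is *hermitian* if $\exp(itM)$ is an isometry for all real $t$. Each $D(x)$ is hermitian, and hence so is
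$$D(x,y)+D(y,x)=D(x+y)-D(x)-D(y).$$

Write $x\perp y$ if $D(x,y)=0$. This relation is symmetric, and it implies $\|x+y\|=\max(\|x\|,\|y\|)$. Only $0$ is orthogonal to itself. For any set $S$, the annihilator $S^\perp=\{x:x\perp S\}$ is a weak\* closed subspace.

**(F1) Peirce decomposition.** For a tripotent $u$, we have $E=E_2(u)\oplus E_1(u)\oplus E_0(u)$, where $E_j(u)$ is the $j/2$-eigenspace of $D(u)$. The associated projections $P_j(u)$ are contractive and weak\* continuous, and $P_2(u)=Q(u)^2$. The Peirce rules are
$$\{E_i(u),E_j(u),E_k(u)\}\subset E_{i-j+k}(u),\qquad E_2(u)\perp E_0(u)=\{u\}^\perp,$$
where $E_l(u)=0$ for $l\notin\{0,1,2\}$.

The space $E_2(u)$ is a JBW\*-algebra with unit $u$, product $\{x,u,y\}$ and involution $Q(u)$. Its projections are the tripotents $w\le u$, that is, those for which $u-w$ is a tripotent orthogonal to $w$.

If $u\perp t$ are tripotents, their Peirce projections commute and
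$$E_2(u+t)=E_2(u)\oplus E_2(t)\oplus\bigl(E_1(u)\cap E_1(t)\bigr).\tag{2}$$

**(F2) Supply of tripotents.** Every element is a norm limit of real linear combinations of mutually orthogonal tripotents. Extreme points of the unit ball are tripotents. An orthogonal family of tripotents is weak\* summable, and its sum is a tripotent, the supremum of the family. These facts also apply inside any weak\* closed subtriple.

**(F3) Supports** ([FR1, Lemma 1.6 and Propositions 1, 2], [ER1]). Each $f\in E_*$ has a *support* $s(f)$. This is the unique tripotent $u$ such that $f=f\circ P_2(u)$ and $f$ is positive and faithful on $E_2(u)$. For $\|x\|\le1$,
$$f(x)=\|f\|\iff x\in s(f)+E_0(s(f)).\tag{3}$$
Let $u$ be any tripotent and let $h\in E_*$. Then $h(u)=\|h\|$ if and only if $h=h\circ P_2(u)$ and $h$ is positive on $E_2(u)$. Such functionals satisfy $s(h)\le u$, and they separate the points of $E_2(u)$. Also, $h=h\circ P_0(u)$ if and only if $s(h)\perp u$.

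**(F4) Orthogonality is metric** ([FR2, Lemma 2.3]). For $f,h\in E_*$, we have $s(f)\perp s(h)$ if and only if $\|f+h\|=\|f-h\|=\|f\|+\|h\|$.

**(F5) The form of a functional** ([BF, Proposition 1.2], [FR1, Lemma 1.5]). For $f\in E_*$, the formula
$$\langle x,y\rangle_f=f\{x,y,s(f)\}$$
defines a positive semidefinite hermitian form. Its seminorm $\|\cdot\|_f$ vanishes exactly on $E_0(s(f))$. By the Peirce rules, the three Peirce spaces of $s(f)$ are mutually orthogonal for this form.

**(F6) Ideals** ([BT], [H1, §4]). An *ideal* is a subspace $I$ with $\{E,E,I\}+\{E,I,E\}\subset I$. The weak\* closed ideals are exactly the $\ell^\infty$-summands. For such an ideal, $E=I\oplus^{\ell^\infty}I^\perp$, with coordinatewise triple product. The weak\* closed span of an orthogonal family of such ideals is an ideal and is their $\ell^\infty$-sum.

**(F7) Complete abelian tripotents** ([H2, Theorem 2.8]). Suppose $E$ has a tripotent $v$ such that $E_0(v)=0$ and $E_2(v)$ is associative. Then $E$ is isometrically triple isomorphic to an $\ell^\infty$-sum of spaces $L^\infty(\Omega_j,H_j)$, where the $H_j$ are Hilbert spaces.

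## 3. Construction of the projection

In this section $B$ is arbitrary. Let $T=\psi^*:A\to B$. This is a weak\* continuous contraction, and $\psi f=f\circ T$. For $f\in B_*$ put
$$u_f=s(f)\in B,\qquad e_f=s(\psi f)\in A.$$
Since $\psi$ is an isometry, (F4) gives
$$u_f\perp u_h\iff e_f\perp e_h.\tag{4}$$

For a tripotent $u\in B$ put
$$J(u)=B_1(u)\cap B_0(u)^\perp,$$
so that $u$ is good exactly when $J(u)=0$. For example, a matrix unit in the $m\times n$ matrices is good if $m,n\ge2$, but not if $m=1<n$.

**Lemma 2.** *Let $f\in B_*$, $u=u_f$ and $e=e_f$. Then $Te=u$, and*
$$TA_0(e)\subset B_0(u),\qquad TA_1(e)\subset B_1(u),\qquad TA_2(e)\subset B_2(u)+J(u).$$

*Proof.* Let $c\in A_0(e)$ with $\|c\|\le1$. Then $\|T(e+c)\|\le1$ and $f(T(e+c))=\|f\|$. By (3), $T(e+c)\in u+B_0(u)$. Hence
$$Te\in u+B_0(u),\qquad TA_0(e)\subset B_0(u).\tag{5}$$

Let
$$F=\{h\in B_*:h=h\circ P_0(u)\}=\{h\in B_*:u_h\perp u\}.$$
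For $h\in F$ we have $e_h\perp e$ by (4), so $h\circ T$ vanishes on $A_2(e)+A_1(e)$. Therefore
$$P_0(u)T\bigl(A_2(e)+A_1(e)\bigr)=0.\tag{6}$$
Together with (5), this gives $Te=u$.

If $h\in B_*$ and $h(u)=\|h\|$, then $(\psi h)(e)=\|\psi h\|$, so $h\circ T$ vanishes on $A_1(e)$. By (F3), it follows that $P_2(u)TA_1(e)=0$. With (6), this gives $TA_1(e)\subset B_1(u)$.

Finally let $a\in A_2(e)$. For $h\in F$ we have $a\perp e_h$, so $Ta\perp u_h$ by (5) applied to $h$. These $u_h$ span a weak\* dense subspace of $B_0(u)$. Indeed, if $k\in B_*$ annihilates all of them, then $h=k\circ P_0(u)$ satisfies $\|h\|=h(u_h)=k(u_h)=0$. Thus $Ta\perp B_0(u)$.

By (6), $Ta=b_2+b_1$ with $b_j\in B_j(u)$. Both $Ta$ and $b_2$ are orthogonal to $B_0(u)$, so $b_1\in J(u)$. ∎

Call $f\in B_*$ *adapted* if $TA_2(e_f)\subset B_2(u_f)$. By Lemma 2, **every functional with good support is adapted**. For adapted $f$, the map $T$ respects all three Peirce spaces, so
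$$TD(e_f)=D(u_f)T.\tag{7}$$

**Lemma 3** (Schwarz inequality). *If $f$ is adapted, then $\|Ta\|_f\le\|a\|_{\psi f}$ for every $a\in A$.*

*Proof.* Write $g=\psi f$, $u=u_f$ and $e=e_f$. Since $T$ respects the Peirce spaces, (F5) allows us to assume that $a\in A_1(e)$ or $a\in A_2(e)$.

The map $T:A_2(e)\to B_2(u)$ is a unital contraction, so it preserves self-adjointness. For self-adjoint $p,q\in A_2(e)$ we have
$$\|p+iq\|_g^2=g(p^2+q^2)=\|p\|_g^2+\|q\|_g^2,$$
and similarly in $B_2(u)$. So if $a\in A_2(e)$, we may also assume that $a$ is self-adjoint.

Put $b=Ta$, and consider the hermitian operators
$$M=D(a,e)+D(e,a),\qquad N=D(b,u)+D(u,b).$$

* If $a\in A_1(e)$, then $Me=\frac12a$ and $M^2e=\frac12\{a,e,a\}+\frac12\{a,a,e\}$. As $\{a,e,a\}\in A_0(e)$, we get $g(M^2e)=\frac12\|a\|_g^2$.
* If $a\in A_2(e)$ is self-adjoint, then $Me=2a$ and $M^2e=4a^2$. So $g(M^2e)=4\|a\|_g^2$.

The same formulas hold with $N,u,b,f$ in place of $M,e,a,g$. In both cases, therefore, $TMe=Nu$, and it suffices to prove $f(N^2u)\le g(M^2e)$.

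The function
$$\gamma(t)=\operatorname{Re}f\bigl(\exp(-itN)\,T\exp(itM)\,e\bigr),\qquad t\in\mathbb R,$$
satisfies $\gamma(t)\le\|f\|=\gamma(0)$. Hence
$$0\ge\gamma''(0)=\operatorname{Re}f\bigl(-N^2u+2NTMe-TM^2e\bigr)=f(N^2u)-g(M^2e).\qquad∎$$

Now define
$$C=\overline{\operatorname{span}}^{\,w^*}\{e_f:f\text{ adapted}\}\subset A,\qquad C_\circ=\{g\in A_*:g|_C=0\}.$$

**Proposition 4.** *Suppose that every nonzero tripotent of $B$ dominates the support of a nonzero adapted functional. Then $T|_C$ is an isometry onto $B$ whose inverse sends tripotents to tripotents. Moreover, there is a contractive projection of $A_*$ onto $X$ with kernel $C_\circ$.*

*Proof.* **Injectivity.** Fix an adapted $f$. By Lemma 3, the hermitian form
$$\beta(x,y)=\langle x,y\rangle_{\psi f}-\langle Tx,Ty\rangle_f$$
on $A$ is positive semidefinite. It is also separately weak\* continuous. By the Cauchy–Schwarz inequality, the set
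$$\{x:\beta(x,x)=0\}=\{x:\beta(x,y)=0\text{ for all }y\}$$
is a weak\* closed linear subspace.

This subspace contains $e_h$ for every adapted $h$. Indeed, (7) and Lemma 2 give
$$\|e_h\|_{\psi f}^2=f\bigl(TD(e_h)e_f\bigr)=f\bigl(D(u_h)u_f\bigr)=\|Te_h\|_f^2.$$
So it contains $C$. We have shown that
$$\|x\|_{\psi f}=\|Tx\|_f\qquad\text{for all }x\in C\text{ and all adapted }f.$$
If $x\in C$ and $Tx=0$, then (F5) gives $x\perp e_f$ for every adapted $f$. Hence $x\perp C$. In particular $x\perp x$, so $x=0$.

**The unit ball is mapped onto the unit ball.** Let $v\in B$ be a tripotent. Choose a maximal family $(f_i)$ of nonzero adapted functionals whose supports are mutually orthogonal and dominated by $v$. By maximality and the hypothesis, $v=\sum_iu_{f_i}$. By (4), $\sum_ie_{f_i}$ is a tripotent in $C$, and $T$ maps it to $v$.

The image of the unit ball of $C$ is therefore a weak\* compact convex set containing every tripotent of $B$. By (F2) and the Krein–Milman theorem, it is the whole unit ball of $B$. Together with injectivity, this shows that $T|_C$ is a surjective isometry whose inverse preserves tripotents.

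**The projection.** Let $R:A_*\to A_*/C_\circ$ be the quotient map. The dual of $A_*/C_\circ$ is $C$, and $(R\psi)^*=T|_C$. So $R\psi$ is a surjective isometry, and
$$P=\psi\,(R\psi)^{-1}R$$
is a contractive projection with range $X$ and kernel $C_\circ$. ∎

## 4. There are enough good tripotents

This section concerns $B$ alone. Step 1 of the next proof is known: see Edwards and Rüttimann [ER2], and compare the ideal criteria of Bunce and Chu [BC]. We include its short proof.

**Lemma 5.** *For every tripotent $u\in B$ there is a weak\* closed ideal $I(u)$ with $J(u)\subset I(u)\subset B_0(u)^\perp$.*

*Proof.* For a tripotent $t$, put $L_t=B_0(t)\cap B_1(t)^\perp$. Let $I(u)=\bigcap_{t\perp u}L_t$, where $t$ runs over the tripotents orthogonal to $u$. By (F2),
$$B_0(u)^\perp=\bigcap_{t\perp u}B_0(t).\tag{8}$$
So $I(u)\subset B_0(u)^\perp$. It remains to prove two statements.

**Step 1: each $L=L_t$ is an ideal.** Let $a,b\in B_0(t)$, $x\in L$ and $y\in B_1(t)$. Then $D(b,a)y\in B_1(t)$, so three of the four terms in (1) vanish. The remaining term gives $\{a,b,x\}\perp y$. Thus $\{B_0(t),B_0(t),L\}\subset L$. Since $L\perp B_2(t)+B_1(t)$, it follows that
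$$\{B,L,L\}\subset L.$$
In particular $L$ is a weak\* closed subtriple. By (F2), it suffices to test the ideal property on a tripotent $x\in L$.

We have $B_2(x)+B_1(x)=D(x)B\subset L$. The Peirce rules for $x$ give
$$\{B,B,x\}\subset B_2(x)+B_1(x)\subset L,$$
because the only possible contribution to $B_0(x)$ is $\{B_0(x),B_2(x),x\}=0$. In a product $\{a,x,b\}$ with $a,b\in B$, the components of $a$ and $b$ in $B_0(x)$ contribute nothing. So $\{B,x,B\}\subset\{L,x,L\}\subset L$.

**Step 2: $J(u)\subset L_t$ whenever $t\perp u$.** By (8), $J(u)$ is an intersection of Peirce spaces, hence a weak\* closed subtriple. So it suffices to consider a tripotent $x\in J(u)$. Note that $x\perp t$.

Let $y\in B_1(x)\cap B_1(t)$, and put $z=\{x,y,t\}$. The Peirce rules for $x$ give $z\in B_1(x)$. On the other hand, $x\perp P_0(u)y$ and $t\perp P_2(u)y$. The Peirce rules for $u$ therefore give
$$z=\{x,P_1(u)y,t\}\in B_0(u)\subset B_0(x).$$
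Hence $z=0$. Since $Q(x)y=Q(t)y=0$, we get $Q(x+t)y=2z=0$. By (2), $y=Q(x+t)^2y=0$.

Thus $B_1(t)\cap B_1(x)=0$. Also $B_1(t)\cap B_2(x)=0$, because $B_2(x)\subset B_0(t)$. The Peirce projections of $x$ and $t$ commute, so $B_1(t)\subset B_0(x)$. Hence $x\in L_t$. ∎

**Proposition 6.** *If $B$ has no Hilbertian summand, then every nonzero tripotent of $B$ dominates a nonzero good tripotent of the form $s(f)$.*

*Proof.* Every nonzero tripotent dominates a nonzero support $s(h)$, by (F3). Every tripotent $u\le s(h)$ is again a support, namely that of $h\circ P_2(u)$. So it suffices to show that every nonzero tripotent dominates a nonzero good one. Suppose that $v\ne0$ does not.

Let $u\le v$, and let $w$ be the component of $u$ in $I(u)^\perp$. Then $w\le u$, and
$$B_1(w)=B_1(u)\cap I(u)^\perp,\qquad B_0(w)\supset B_0(u).$$
Hence $J(w)\subset J(u)\cap I(u)^\perp=0$. So $w$ is good, which forces $w=0$. Thus $u\in I(u)$, and
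$$B_2(u)+B_1(u)\subset I(u)\subset B_0(u)^\perp\qquad\text{for every }u\le v.\tag{9}$$

In particular $B_1(u)\perp v-u$, so (2) gives $B_2(v)=B_2(u)\oplus B_2(v-u)$. Every projection $u$ of the JBW\*-algebra $B_2(v)$ is therefore central. Since projections span a dense subspace, $B_2(v)$ is associative. Also $I(v)\cap B_0(v)=0$. So (F7) applies to the ideal $I(v)$ and its tripotent $v$.

As $B$ has no Hilbertian summand, all the Hilbert spaces that occur are one-dimensional. Thus $I(v)$ is triple isomorphic to a commutative von Neumann algebra, in which all Peirce 1-spaces vanish. By (9), $B_1(v)=0$. Hence $v$ itself is good, a contradiction. ∎

## 5. Proof of Theorem 1

(a) Functionals with good support are adapted. So Proposition 6 verifies the hypothesis of Proposition 4, which gives the projection.

(b) Choose a maximal orthogonal family of Hilbertian summands of $B$. Let $B'$ be its weak\* closed span, and let $B''=(B')^\perp$. By (F6),
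$$B_*=B'_*\oplus^{\ell^1}B''_*,$$
and $B'_*$ is isometric to an $\ell^1$-sum of spaces $L^1(\Omega,H)$ with $\dim H\ge2$. By maximality, $B''$ has no Hilbertian summand.

Apply Propositions 6 and 4 to $\psi|_{B''_*}$. We obtain a contractive projection $P$ of $A_*$ onto $\psi(B''_*)$. Its kernel contains every element of $A_*$ that vanishes on all $e_f$ with $f\in B''_*$.

Put $Z=\psi(B'_*)$, so that $X=P(A_*)\oplus^{\ell^1}Z$. For $h\in B'_*$ and $f\in B''_*$ we have $\|\psi f\pm\psi h\|=\|\psi f\|+\|\psi h\|$. By (F4), $e_f\perp e_h$, and so $(\psi h)(e_f)=0$. Hence $P(Z)=0$. ∎

## 6. A criterion for arbitrary $B$

This section is not needed for Theorem 1. It identifies exactly when complementation holds. It also recovers, in terms of supports, the structural statement [NR, Theorem 3].

We use two theorems of Kaup.

* Surjective linear isometries between JB\*-triples preserve the triple product [K1].
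* The range of a contractive projection $\Pi$ on a JB\*-triple is a JB\*-triple under the product $\Pi\{x,y,z\}$. Moreover $\Pi\{x,a,z\}=\Pi\{x,\Pi a,z\}$ for all $a$ and all $x,z$ in the range [K2].

**Corollary 7.** *For arbitrary $B$, the space $X=\psi(B_*)$ is contractively complemented in $A_*$ if and only if*
$$\psi^*\bigl(A_2(s(\psi f))\bigr)\subset B_2(s(f))\qquad\text{for every }f\in B_*.$$
*In that case the weak\* closed span of $\{s(g):g\in X\}$ is a subtriple of $A$, and $\psi^*$ restricts to a triple isomorphism of it onto $B$.*

*Proof.* The condition says that every $f$ is adapted. It is sufficient by (F3) and Proposition 4.

Conversely, let $P$ be a contractive projection onto $X$, and put $S=(\psi^{-1}P)^*:B\to A$. Then $TS=\mathrm{id}_B$ and $ST=P^*$, so $S$ is an isometry onto the range of $P^*$. Kaup's theorems give
$$T\{Sx,a,Sx\}=\{x,Ta,x\}\qquad(x\in B,\ a\in A).$$
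Let $u=u_f$ and $e=e_f$. Since $(\psi f)(Su)=\|f\|$, (3) gives $Su\in e+A_0(e)$. So for $a\in A_2(e)$,
$$TQ(e)a=T\{Su,a,Su\}=Q(u)Ta\in B_2(u).$$
As $Q(e)$ maps $A_2(e)$ onto itself, $f$ is adapted.

When every $f$ is adapted, the span in the statement is $C$. By Proposition 4, the linear isometry $\phi=(T|_C)^{-1}$ preserves tripotents. Two tripotents are orthogonal exactly when their sum and difference are tripotents, so $\phi$ also preserves orthogonality of tripotents. By (F2), $\phi\{x,x,x\}=\{\phi x,\phi x,\phi x\}$ for all $x\in B$. By polarization, $\phi$ is a triple homomorphism, and its range $C$ is a subtriple. ∎
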